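# Drift and Geometric Phase of Strongly Self-Trapped Spinor Solitons Governed by Disk-Shaped Virtual Monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study driven solitons of a two-dimensional spin-orbit-coupled Bose-Einstein condensate of arbitrary spin $S$, with the attraction a fraction $\delta$ below the collapse threshold. From the Gross-Pitaevskii equation, without a variational ansatz, we prove that the soliton center and phase obey geometric laws with error $O(T^{-1}+T\sqrt\delta)$, where $T$ is the duration of the drive. The virtual magnetic field in these laws is not the point monopole found at weak nonlinearity. Its source consists of $2S$ parallel disks in momentum space, each of charge $1/2$. For $S=1/2$ the band is flat on the disk, and a soliton without Rabi coupling moves at right angles to the applied force.

*Introduction.* A soliton responds to a weak force much like a particle. When it also carries a spin, its motion and phase can acquire geometric corrections, as they do for Bloch electrons [1–3].

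Bose-Einstein condensates (BECs) are well suited to this question, since both Townes solitons [4] and two-dimensional spin-orbit coupling (SOC) [5] have been realized in them. SOC is predicted to stabilize planar semi-vortex and mixed-mode solitons below the collapse threshold [6]. Variational and numerical studies show that it ties the soliton's spin precession to its center-of-mass motion [7,8].

Wu, Mao, Li, Liu and Zhao [9] recently explained the drift and geometric phase of a driven two-component soliton by a point-like virtual magnetic monopole (VMM). Their argument uses a trial function and assumes weak nonlinearity, so the VMM is that of the linear band. They left strong nonlinearity and higher spin open. In few-mode models, spin-dependent interactions are known to deform monopoles into disks or chains [10–12]. An adiabatic theorem for the Gross-Pitaevskii (GP) equation was also proved recently [13]. The drift, however, is a first-order correction to adiabatic following, and for strongly bound planar solitons it must be controlled uniformly as collapse is approached.

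In this work we prove the drift and phase laws in that regime, for every spin and for slow variations of both force and Rabi coupling. Although the interaction is spin independent, the VMM changes at leading order. Supporting estimates are proved in the Supplemental Material (SM).

*Soliton drift at strong nonlinearity.* We consider

$$i\partial_t\psi=H\psi,\qquad H=\tfrac12\mathbf p^2+\mathbf p\cdot\boldsymbol\sigma+\Omega(t)\sigma_x-g|\psi|^2-\mathbf F(t)\cdot\mathbf r. \tag{1}$$

Here $\mathbf r=(y,z)$, $\|\psi\|=1$, and $\boldsymbol\sigma$ is twice the spin-$S$ matrix vector, with $S\ge1/2$. For $S=1/2$ this is the model of Ref. [9]. Planar vectors are embedded in $\mathbb R^3$, and $\parallel$ denotes projection on the plane.

Write $\psi=fu$ with $f=|\psi|$, and set

$$\rho=f^2,\qquad K=\tfrac12\int|\nabla f|^2,\qquad I=\tfrac g2\int\rho^2 .$$

An overline denotes an average with weight $\rho$. The sharp Gagliardo-Nirenberg (GN) inequality is $g_T\int h^4\le\int|\nabla h|^2\int h^2$, with $g_T\approx5.85$ and equality for the Townes profile [14]. We take $g=(1-\delta)g_T$ with $0<\delta<1$, so that $W_0:=K-I\ge\delta K$.

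Initial states lie in $H^2$ and have finite second moment. Solutions are then global: a boost removes the force, the energy bounds the $H^1$ norm, and the Brezis-Gallouët argument [15] bounds the $H^2$ norm.

The means $\mathbf r_c=\langle\mathbf r\rangle$, $\mathbf k=\langle\mathbf p\rangle$ and $\mathbf n=\langle\boldsymbol\sigma\rangle$ satisfy, exactly,

$$\dot{\mathbf k}=\mathbf F,\qquad \dot{\mathbf r}_c=\mathbf v:=\mathbf k+\mathbf n_\parallel .$$

The drive therefore prescribes the path $\mathbf R=\Omega\hat{\mathbf x}+\mathbf k$.

To define the soliton band, let $\lambda(\mathbf w)$ be the lowest eigenvalue of $M(\mathbf w)=\mathbf w\cdot\boldsymbol\sigma-\frac12\boldsymbol\sigma_\parallel^2$, and put

$$E_s(\mathbf R)=\max_{\mathbf v}\left[\mathbf k\cdot\mathbf v-\tfrac12\mathbf v^2+\lambda(\Omega\hat{\mathbf x}+\mathbf v)\right]. \tag{2}$$

Since $\lambda$ is concave, the maximizer $\mathbf v_*$ is unique. Set $\mathbf w_*=\Omega\hat{\mathbf x}+\mathbf v_*$ and $M_*=M(\mathbf w_*)$. Where $\lambda=\lambda(\mathbf w_*)$ is simple, let $\chi$ be its unit eigenvector and $\mathbf n_*=\chi^\dagger\boldsymbol\sigma\chi$. Then

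$$\mathbf w_*=\mathbf R+\mathbf n_{*\parallel},\qquad \nabla_{\mathbf R}E_s=n_{*x}\hat{\mathbf x}+\mathbf v_* . \tag{3}$$

The map $\mathbf w_*\mapsto\mathbf R$ has Jacobian $\det(1-\nabla_{\mathbf v}^2\lambda)\ge1$, so these quantities are locally smooth in $\mathbf R$. The virtual potential and field are $\mathbf A=i\chi^\dagger\nabla_{\mathbf R}\chi$ and $\mathbf B=\nabla_{\mathbf R}\times\mathbf A$.

The sources of $\mathbf B$ can be located exactly. For $\mathbf v\ne0$, the matrix $M$ is tridiagonal in the $\sigma_x$ basis with nonzero off-diagonal entries, so its levels are simple. For $\mathbf v=0$, its levels are $2j\Omega+2j^2$ up to a constant, with $j=-S,\dots,S$. The lowest two cross at $\Omega_j=-(2j+1)$, for $j=-S,\dots,S-1$.

On that doublet, $\boldsymbol\sigma_\parallel$ acts as $r_j\boldsymbol\tau_\parallel$, where $\boldsymbol\tau$ are Pauli matrices and $r_j^2=S(S+1)-j(j+1)$. The maximum in (2) therefore sits at the crossing precisely on the disks

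$$\Omega=\Omega_j,\qquad |\mathbf k|\le r_j=\tfrac12\sqrt{(2S+1)^2-\Omega_j^2}. \tag{4}$$

Near a crossing, $M$ reduces to $(\Omega-\Omega_j)\tau_x+r_j\mathbf v\cdot\boldsymbol\tau_\parallel$ plus a scalar, so each disk emits flux $2\pi$. The total charge $S$ is thus divided among $2S$ disks of charge $1/2$. For $S=1$ they lie at $\Omega=\pm1$ and have radius $\sqrt2$.

For $S=1/2$, write $\mathbf w_*=m\boldsymbol\nu$ with $|\boldsymbol\nu|=1$ and $m\ge0$. Then $\mathbf n_*=-\boldsymbol\nu$, $\mathbf v_*=m\boldsymbol\nu_\parallel$ and $\mathbf R=m\boldsymbol\nu+\boldsymbol\nu_\parallel$. Transverse to $\boldsymbol\nu$, the derivative of $\mathbf R$ with respect to $\boldsymbol\nu$ has eigenvalues $m+1$ and $m+\nu_x^2$. The curvature is half the solid-angle form of $\boldsymbol\nu$, which gives

$$\mathbf B=\frac{\boldsymbol\nu}{2(m+1)(m+\nu_x^2)},\qquad \frac{\Omega^2}{m^2}+\frac{\mathbf k^2}{(m+1)^2}=1. \tag{5}$$

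Equation (5) is the field that Wu, Zhang and Liu [10] obtained for a two-mode model with spin-dependent interaction. What is new here is that it governs the solitons of Eq. (1). The parametrization extends smoothly to the two open faces of the disk, where $m=0$ and $\nu_x=\pm\sqrt{1-\mathbf k^2}$.

We drive the system along $\mathbf R(t)=\mathcal R(t/T)$ for $0\le t\le T$, where $\mathcal R$ is continuous, piecewise $C^2$, and avoids the disks. For $S=1/2$ the path may also run on the faces. In that case we require $(m,\boldsymbol\nu)$ to be continuous and piecewise $C^2$, with $m\ge0$ and $m+\nu_x^2>0$. The phase of $\chi$ is chosen with the same regularity.

Let $P=\chi\chi^\dagger$, $Q=1-P$, $\boldsymbol\Pi=\mathbf p+\boldsymbol\sigma_\parallel$ and $\xi_i=(\Pi_i-v_i)u$. We measure the departure from an ideal soliton by

$$\Delta=W+D,\qquad D=\|Q\psi\|^2,\qquad W=\tfrac12\|(\boldsymbol\Pi-\mathbf v)\psi\|^2-I=W_0+\tfrac12\overline{|\xi|^2}. \tag{6}$$

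The last equality holds because $u^\dagger\xi_i$ is real. Finally, define

$$\mu=\langle H\rangle,\qquad \theta=\arg\int f\,e^{-i\mathbf k\cdot(\mathbf r-\mathbf r_c)}\chi^\dagger\psi .$$

Constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $S$ and $\mathcal R$, and never on $\delta$ or $T$.

**Theorem.** *There is $c=c(S,\mathcal R)>0$ such that, if $\Delta(0)+T^{-2}\le c$, then for $0\le t\le T$*

$$K^{-1}+\big\|\psi-e^{i\theta}fe^{i\mathbf k\cdot(\mathbf r-\mathbf r_c)}\chi\big\|^2\lesssim\Delta(t)\lesssim\Delta(0)+T^{-2}. \tag{7}$$

*Moreover, with $\varepsilon=T^{-1}+T\Delta(0)$,*

$$\mathbf r_c(t)-\mathbf r_c(0)=\int_0^t\left[\nabla_{\mathbf k}E_s-(\dot{\mathbf R}\times\mathbf B)_\parallel\right]dt'+O(\varepsilon), \tag{8}$$

$$\theta(t)-\theta(0)=\int_0^t\left[-\mu+\mathbf k\cdot\dot{\mathbf r}_c+\mathbf A\cdot\dot{\mathbf R}\right]dt'+O(\varepsilon). \tag{9}$$

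Explicit solitons of width $\delta^{1/4}$ have $\Delta(0)=O(\sqrt\delta)$ (SM, part D). The geometric terms in (8) and (9) are of order one, so they are resolved whenever $1\ll T\ll\delta^{-1/2}$.

The difference from Ref. [9] has a simple origin. A narrow soliton carries a spin twist $e^{-i(\mathbf r-\mathbf r_c)\cdot\boldsymbol\sigma}$. This twist is small in norm, but it changes the energy by an amount of order one. For $S=1/2$, a trial function with a uniform spinor has $W\ge1/2$, so the broad packets of Ref. [9] belong to a different regime.

Two consequences for $S=1/2$ follow directly from (8).

First, let $\Omega=0$ and $|\mathbf k|<1$. Then $\mathbf v_*=0$ and $B_x=\pm1/(2\sqrt{1-\mathbf k^2})$. A semi-vortex starting from $\mathbf k=0$ under the force $F\hat{\mathbf z}$ moves by

$$y_c(t)-y_c(0)=\mp\tfrac12\arcsin(Ft)+O(\varepsilon),\qquad z_c(t)-z_c(0)=O(\varepsilon), \tag{10}$$

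as long as $Ft$ stays below a fixed number smaller than 1. Its motion is purely transverse, whereas the point VMM gives no anomalous drift at $\Omega=0$ [9].

Second, fix $\Omega>0$ and sweep $k_z$ at $k_y=0$. With $\boldsymbol\nu=(\cos\vartheta,0,\sin\vartheta)$ we have $k_z=\Omega\tan\vartheta+\sin\vartheta$, and the transverse shift is

$$-\int B_x\,dk_z=-\frac12\int\frac{\cos\vartheta\,d\vartheta}{\Omega+\cos\vartheta}. \tag{11}$$

For a long sweep its magnitude tends to $\pi/2$ as $\Omega\to0$. The point-VMM value $1/\Omega$ diverges in that limit.

*Derivation of the drift.* Put $\boldsymbol\eta=\mathbf n-\mathbf n_*$. Then $\mathbf v=\mathbf v_*+\boldsymbol\eta_\parallel$ and $|\boldsymbol\eta|^2\lesssim D$. The energy without the external potential is

$$E=W+\langle M(\Omega\hat{\mathbf x}+\mathbf v)\rangle+\mathbf k\cdot\mathbf v-\tfrac12\mathbf v^2, \tag{12}$$

and it obeys $\dot E=\mathbf F\cdot\mathbf v+\dot\Omega n_x$. Subtracting (2) and using (3) gives two exact identities for $\mathcal E=E-E_s$:

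$$\mathcal E=W+\tfrac12|\boldsymbol\eta_\parallel|^2+\langle M_*-\lambda\rangle,\qquad \dot{\mathcal E}=\dot{\mathbf R}\cdot\boldsymbol\eta . \tag{13}$$

The SM establishes the following facts whenever $\Delta$ is below a fixed small constant.

(i) $K^{-1}\lesssim\Delta$ and $\mathcal E\asymp\Delta$.

(ii) There is a spinor $C(t)$ with $|C|^2=1-O(\Delta)$, $|QC|^2\lesssim\Delta$ and $\mathbf n=C^\dagger\boldsymbol\sigma C+O(\Delta)$, which satisfies

$$i\dot C=\left[M_*-\lambda+\boldsymbol\eta_\parallel\cdot(\boldsymbol\sigma-\mathbf n_*)+\mu-\mathbf k\cdot\mathbf v\right]C+O(\Delta). \tag{14}$$

(iii) $\theta=\arg(\chi^\dagger C)+O(\sqrt\Delta)$, and the first inequality in (7) holds.

Equation (14) has the form of Wong's transport law for a non-Abelian charge [16]. It is essential that its error is $O(\Delta)$ and not merely $O(\sqrt\Delta)$.

Let $\Gamma=CC^\dagger$. By (ii), $\Gamma=P+O(\sqrt\Delta)$ and

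$$i\dot\Gamma=[M_*+\boldsymbol\eta_\parallel\cdot\boldsymbol\sigma,\Gamma]+O(\Delta),\qquad \boldsymbol\eta=\operatorname{Tr}\Gamma(Q\boldsymbol\sigma P+P\boldsymbol\sigma Q)+O(\Delta).$$

For a vector $\mathbf b(t)$, write $\partial_b=\mathbf b\cdot\nabla_{\mathbf R}$ and $\chi_b=Q\partial_b\chi$. Introduce Kato's generator [17],

$$\Lambda_b=i(\chi_b\chi^\dagger-\chi\chi_b^\dagger).$$

Differentiating the eigenvalue equation gives $(M_*-\lambda)\chi_b=-Q(\partial_b\mathbf w_*\cdot\boldsymbol\sigma)\chi$. Hence

$$i\operatorname{Tr}\Gamma[M_*,\Lambda_b]=\partial_b\mathbf w_*\cdot\boldsymbol\eta+O(|\mathbf b|\Delta),$$

$$i\operatorname{Tr}\Gamma[\boldsymbol\eta_\parallel\cdot\boldsymbol\sigma,\Lambda_b]=-\boldsymbol\eta_\parallel\cdot\partial_b\mathbf n_*+O(|\mathbf b|\Delta).$$

By (3), the two leading terms add up to $\mathbf b\cdot\boldsymbol\eta$. Also, since $\operatorname{Tr}\Lambda_bP=0$,

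$$\operatorname{Tr}\dot\Lambda_bP=-\operatorname{Tr}\Lambda_b\dot P=-2\operatorname{Im}\chi_b^\dagger\dot\chi=\mathbf b\cdot(\dot{\mathbf R}\times\mathbf B).$$

Together these give

$$\frac d{dt}\operatorname{Tr}\Lambda_b\Gamma=\mathbf b\cdot(\boldsymbol\eta+\dot{\mathbf R}\times\mathbf B)+O\big(|\mathbf b|\Delta+|\dot\Lambda_b|\sqrt\Delta\big), \tag{15}$$

where $\operatorname{Tr}\Lambda_b\Gamma=O(|\mathbf b|\sqrt\Delta)$.

First take $\mathbf b=\dot{\mathbf R}$. The curvature term vanishes, $|\mathbf b|\lesssim T^{-1}$, and $|\dot\Lambda_b|\lesssim T^{-2}$. Integrate (15) over each smooth piece of the path, and use (13) and (i). For $\Delta^*(t)=\max_{[0,t]}\Delta$ this yields

$$\Delta^*(t)\lesssim\Delta(0)+T^{-1}\sqrt{\Delta^*(t)}+T^{-1}\int_0^t\Delta^*\,dt'.$$

Young's and Gronwall's inequalities give $\Delta^*\lesssim\Delta(0)+T^{-2}$. If $c$ is small, continuity keeps $\Delta$ in the range where (i)–(iii) hold, up to time $T$. This proves (7).

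Next take $\mathbf b=\hat{\mathbf y}$ and $\mathbf b=\hat{\mathbf z}$, for which $|\dot\Lambda_b|\lesssim T^{-1}$. Integration gives

$$\int\boldsymbol\eta_\parallel\,dt=-\int(\dot{\mathbf R}\times\mathbf B)_\parallel\,dt+O\big(\sqrt{\Delta^*}+T\Delta^*\big).$$

The error is $O(\varepsilon)$. Since $\dot{\mathbf r}_c=\mathbf v_*+\boldsymbol\eta_\parallel$, this proves (8).

*Geometric phase of the soliton.* Let $\alpha=\chi^\dagger C$, so that $|\alpha|=1-O(\Delta)$. We have

$$\chi^\dagger(M_*-\lambda)=0,\qquad \chi^\dagger\boldsymbol\eta_\parallel\cdot(\boldsymbol\sigma-\mathbf n_*)C=O(|\boldsymbol\eta||QC|)=O(\Delta),$$

and $\dot\chi^\dagger C=i\alpha\,\mathbf A\cdot\dot{\mathbf R}+O(\sqrt\Delta/T)$. Projecting (14) on $\chi$ therefore gives

$$\frac d{dt}\arg\alpha=-\mu+\mathbf k\cdot\mathbf v+\mathbf A\cdot\dot{\mathbf R}+O\big(\Delta+\sqrt\Delta/T\big).$$

Integrating and using (iii) proves (9), which completes the proof of the theorem.

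For a cyclic motion, removing the dynamical phase $-\int\mu\,dt$ leaves the Aharonov-Anandan term $\oint\mathbf k\cdot d\mathbf r_c$ and the flux of $\mathbf B$. The decomposition proposed in Ref. [9] thus holds at strong nonlinearity, but with a different flux.

For $S=1/2$ and a circle of constant $|\mathbf k|$ at $\Omega>0$, the flux is $\pi(1-\Omega/m)$. The square loop of Ref. [9] lies between the circles $|\mathbf k|=1$ and $|\mathbf k|=\sqrt2$. At $\Omega=1$ these have $m\approx1.132$ and $m\approx1.276$, and $B_x>0$ between them. This gives the last entry of Table I.

**Table I.** Magnitudes of the geometric effects for $S=1/2$.

| Quantity | Point VMM [9] | Present result |
|---|---|---|
| Field at $\mathbf k=0$ | $1/(2\Omega^2)$ | $1/[2(1+\lvert\Omega\rvert)^2]$ |
| Long-sweep shift, $\Omega=1$ | $1$ | $\pi/2-1$ |
| Long-sweep shift, $\Omega\to0$ | diverges | $\pi/2$ |
| Berry phase, circle $k<1$, $\Omega=0$ | $\pi$ | $\pi(1-\sqrt{1-k^2})$ |
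| Berry phase, square with corners $(\pm1,\pm1)$, $\Omega=1$ | $\pi/3$ | between $0.11\pi$ and $0.22\pi$ |

*Conclusion.* We have derived the drift and geometric phase of near-threshold spinor solitons from the GP equation, with error bounds. Self-trapping spreads the VMM into $2S$ disks. For two components it produces a flat band with purely transverse motion and a continuously varying Berry phase at zero Rabi coupling.

The result is asymptotic, and we have not evaluated its constants. It does not cover passage through a disk rim, spin-dependent interactions, or the crossover to the point VMM at intermediate nonlinearity.

## Supplemental Material

Integrands involving $u$ or $G$ are set to zero where $f=0$. Integrations by parts there are justified by replacing $1/f$ with $(\rho+\kappa)^{-1/2}$ and letting $\kappa\to0$.

### A. Rigidity near the Townes threshold

Stability estimates for the GN inequality are known [18]. We need the following weighted form.

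**Lemma.** *Let $G$ take values in the unit sphere of a Euclidean space, with $fG\in H^1$. Set $\mathcal N^2=W_0+\overline{|\nabla G|^2}$. Then*

$$K\,\overline{|G-\bar G|^2}\le8W_0+2\overline{|\nabla G|^2}, \tag{S1}$$

$$\int\left[\tfrac12\nabla f\cdot\nabla(fG)-g\rho^2G\right]=-I\bar G+O(\mathcal N^2). \tag{S2}$$

*Proof of (S1).* We use the Lieb-Thirring bound of Ref. [19]. In two dimensions it states that an operator $0\le\gamma\le1$ with density $\rho_\gamma$ satisfies

$$\operatorname{Tr}(-\nabla^2\gamma)\ge\frac{2\pi}{1.456}\int\rho_\gamma^2\ge\frac23g_T\int\rho_\gamma^2 .$$

Take $\hat G=(G,1)/\sqrt2$ and $\gamma=\sum_a|f\hat G_a\rangle\langle f\hat G_a|$. This operator has density $\rho$, trace 1, and kinetic energy $\mathcal T=2K+\frac12\overline{|\nabla G|^2}$. Let $\gamma_1\ge\gamma_2\ge\dots$ be its eigenvalues. Then

$$\gamma_1^2\le\operatorname{Tr}\gamma^2\le\tfrac12(1+|\bar G|^2),\qquad\text{so}\qquad \overline{|G-\bar G|^2}=1-|\bar G|^2\le4(1-\gamma_1).$$

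Split $\gamma$ into $\gamma_1-\gamma_2$ times its top eigenprojector and a nonnegative remainder of norm $\gamma_2$. Call their kinetic energies $\mathcal T_1$ and $\mathcal T_2$. Apply GN to the first part and Lieb-Thirring to the second. The triangle and Cauchy-Schwarz inequalities give

$$\sqrt{2I}\le\sqrt{g_T}\,\|\rho\|_2\le\sqrt{(\gamma_1-\gamma_2)\mathcal T_1}+\sqrt{\tfrac32\gamma_2\mathcal T_2}\le\sqrt{(\gamma_1+\tfrac12\gamma_2)\mathcal T}.$$

Since $\gamma_2\le1-\gamma_1$, it follows that $(1-\gamma_1)K\le\mathcal T-2I=2W_0+\frac12\overline{|\nabla G|^2}$. This proves (S1).

*Proof of (S2).* For real $h\in H^1$, define

$$L(h)=\int\left[\tfrac12\nabla f\cdot\nabla h-gf^3h+Ifh\right],\qquad \|h\|_K^2=\|\nabla h\|^2+K\|h\|^2 .$$

By GN, the function

$$\tau\mapsto\tfrac12\|\nabla(f+\tau h)\|^2-\frac g2\,\frac{\|f+\tau h\|_4^4}{\|f+\tau h\|_2^2}$$

is nonnegative. At $\tau=0$ its value is $W_0$ and its slope is $2L(h)$.

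Take $\|h\|_K=1$ and $|\tau|\le\sqrt K/2$. Then $\|h\|_2^2$ and $\|h\|_4^4$ are $O(1/K)$, $\|f+\tau h\|_4^4=O(K)$, and $\|f+\tau h\|_2\in[\frac12,\frac32]$. By Hölder's inequality, the second derivative of the function is $O(1)$. Choosing $\tau=\pm\sqrt{W_0}/2$, which is allowed because $W_0\le K$, and rescaling $h$ gives

$$|L(h)|\lesssim\sqrt{W_0}\,\|h\|_K . \tag{S3}$$

Let $\beta=|G-\bar G|\le2$ and $N^2=\int\beta^2|\nabla f|^2$. By (S1), the $K$-norms of $f\beta$, $f\beta^2$ and $f(G-\bar G)$ are all $O(N+\mathcal N)$. Expanding $L(f\beta^2)$ gives

$$\tfrac12N^2\le L(f\beta^2)+N\mathcal N+g\|f\|_4^2\|f\beta\|_4^2 .$$

By GN and (S1), the last term is $O(\sqrt K\|f\beta\|\,\|\nabla(f\beta)\|)=O(\mathcal N(N+\mathcal N))$. With (S3) we obtain $N^2\lesssim\mathcal N(N+\mathcal N)$, so $N\lesssim\mathcal N$.

Finally, $L(f)=W_0$. Applying (S3) to each component of $f(G-\bar G)$ gives $L(fG)=O(\mathcal N^2)$, which is (S2). ∎

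### B. Proof of (i)

A common eigenvector of $\sigma_y$ and $\sigma_z$ would be annihilated by all three spin matrices, which is impossible. By compactness, at each point of the path there is $i\in\{y,z\}$ such that $\zeta=Q\sigma_i\chi$ satisfies $|\zeta|\gtrsim1$.

Put $Z=\chi\zeta^\dagger$. Then $|u^\dagger Zu|\lesssim|Qu|$. Using $\partial_iu=i\xi_i+i(v_i-\sigma_i)u$, we find

$$\partial_i(u^\dagger Zu)=iu^\dagger[\sigma_i,Z]u+O(|\xi|)=-i|\zeta|^2+O(|Qu|+|\xi|).$$

The identity $\int\partial_i(\rho\,u^\dagger Zu)=0$ now gives $1\lesssim\sqrt{KD}+\sqrt\Delta$. Hence $K^{-1}\lesssim D\le\Delta$ when $\Delta$ is small.

Equation (13) always gives $\mathcal E\lesssim\Delta$. On a path avoiding the disks, $M_*$ has a uniform gap, and so $\mathcal E\gtrsim\Delta$.

It remains to treat $S=1/2$ when $m$ may vanish. Multiply $[\Pi_y,\Pi_z]=2i\sigma_x$ by $\sigma_x$ and take the expectation value:

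$$1=\operatorname{Im}\langle(\Pi_y-v_y)\psi|\sigma_x(\Pi_z-v_z)\psi\rangle+\langle\boldsymbol\sigma_\parallel\cdot(\boldsymbol\Pi-\mathbf v)\rangle .$$

Insert $(\boldsymbol\Pi-\mathbf v)\psi=-iu\nabla f+f\xi$. The term quadratic in $\nabla f$ drops out of the first expression, and $\nabla f$ drops out of the second, which is real. Thus $1\lesssim\sqrt{KW}+W+\sqrt W$, and so $K^{-1}\lesssim W$.

The unit vector $\mathbf s=u^\dagger\boldsymbol\sigma u$ satisfies $|\nabla\mathbf s|\lesssim1+|\xi|$. By (S1), $\overline{|\mathbf s-\mathbf n|^2}\lesssim W$. Consequently

$$|\boldsymbol\eta|^2\le4D=\overline{|\mathbf s+\boldsymbol\nu|^2}=|\boldsymbol\eta|^2+O(W),\qquad \boldsymbol\nu\cdot\boldsymbol\eta=2D .$$

Since $M_*-\lambda=2mQ$, Eq. (13) gives

$$\mathcal E\ge W+\tfrac12\big(m|\boldsymbol\eta|^2+|\boldsymbol\eta_\parallel|^2\big).$$

On $\boldsymbol\nu^\perp$, the form in parentheses has smallest eigenvalue $m+\nu_x^2\gtrsim1$. Therefore $\Delta\lesssim W+|\boldsymbol\eta|^2\lesssim\mathcal E+D^2$, and $\Delta\lesssim\mathcal E$ for small $\Delta$.

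### C. Proof of (ii) and (iii)

To avoid controlling distant radiation, we use Resta's periodic definition of the center [20], $Y_i=\arg\overline{e^{ir_i}}$. Set $\mathbf q=\mathbf r-\mathbf Y$ and $\boldsymbol\varphi=(0,\sin q_y,\sin q_z)$. Applying (S1) to $G=(\cos r_i,\sin r_i)$ and using (i) gives

$$\overline{\boldsymbol\varphi}=0,\qquad \overline{1-\cos q_i}\lesssim\Delta,\qquad \overline{|\boldsymbol\varphi|^2}\lesssim\Delta . \tag{S4}$$

The mass current is $\rho(\mathbf v+\mathbf J)$, where $J_i=u^\dagger\xi_i$ and $\bar{\mathbf J}=0$. The continuity equation then gives

$$\dot Y_i=v_i+\frac{\overline{J_i(\cos q_i-1)}}{\overline{\cos q_i}}=v_i+O(\Delta).$$

Define $\Psi$ by

$$\psi=e^{i\mathbf k\cdot(\mathbf r-\mathbf r_c)}\,U\,\Psi(\mathbf q,t),\qquad U=e^{-i\boldsymbol\varphi\cdot(\boldsymbol\sigma-\mathbf n_*)} .$$

Equation (1) becomes, exactly,

$$i\partial_t\Psi=\left[\tfrac12(\mathbf p+\mathbf a)^2-g\rho+V-\mathbf F\cdot\mathbf r_c\right]\Psi, \tag{S5}$$

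where

$$\mathbf a=-iU^\dagger\nabla U+U^\dagger\boldsymbol\sigma_\parallel U+\mathbf k-\dot{\mathbf Y},$$

$$V=U^\dagger M(\Omega\hat{\mathbf x}+\dot{\mathbf Y})U+\boldsymbol\varphi\cdot\dot{\mathbf n}_*+\mathbf k\cdot(\dot{\mathbf Y}-\mathbf v)-\tfrac12\dot{\mathbf Y}^2 .$$

Expanding $U$ in $\boldsymbol\varphi$ gives

$$a_i=(1-\cos q_i)(\sigma_i-n_{*i})+v_{*i}-\dot Y_i+O(|\boldsymbol\varphi|),$$

so $\overline{|\mathbf a|^2}\lesssim\Delta$.

Let $G=\Psi/f$ and $C=\bar G=\int f\Psi$. Because $|(\mathbf p+\mathbf a)G|=|\xi+(\mathbf v-\dot{\mathbf Y})u|$, we have $\overline{|\nabla G|^2}\lesssim\Delta$. Then (S1) and (i) give

$$\overline{|G-C|^2}\lesssim\Delta/K\lesssim\Delta^2 . \tag{S6}$$

By (S4) and (S6), every matrix function $X(\boldsymbol\varphi)$ with bounded derivatives up to second order satisfies

$$\overline{XG}=X(0)C+O(\Delta),\qquad \overline{G^\dagger XG}=C^\dagger X(0)C+O(\Delta). \tag{S7}$$

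Taking $X=1$ and $X=U^\dagger\boldsymbol\sigma U$ gives the statements about $|C|$ and $\mathbf n$ in (ii). Also, $|QC|\lesssim\overline{|Qu|}+\overline{|\boldsymbol\varphi|}\lesssim\sqrt\Delta$.

It follows that $UG$ lies within $O(\sqrt\Delta)$ of $e^{i\arg\chi^\dagger C}\chi$ in $L^2(\rho)$. Together with (i), this proves (iii).

Now differentiate $C=\int f\Psi$ and use (S5). Apart from the scalar term $-(\mathbf F\cdot\mathbf r_c)C$, there are four contributions:

$$\int\Psi\,\partial_tf=\tfrac12\overline{(\mathbf v-\dot{\mathbf Y}+\mathbf J)\cdot\nabla G}=O(\Delta),$$

$$\int f\left(\tfrac12\mathbf p^2-g\rho\right)\Psi=-IC+O(\Delta),$$

$$\int f(\mathbf p\cdot\mathbf a+\mathbf a\cdot\mathbf p+\mathbf a^2)\Psi=\overline{-i\mathbf a\cdot\nabla G+\mathbf a^2G}=O(\Delta),$$

$$\overline{VG}=\left[M(\Omega\hat{\mathbf x}+\mathbf v)-\tfrac12\mathbf v^2\right]C+O(\Delta).$$

The first uses the continuity equation in the moving frame, the second is (S2), and the fourth is (S7). In the third, the terms containing $\nabla f$ cancel after integration by parts. Therefore

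$$i\dot C=\left[M_*+\boldsymbol\eta_\parallel\cdot\boldsymbol\sigma-I-\tfrac12\mathbf v^2-\mathbf F\cdot\mathbf r_c\right]C+O(\Delta).$$

Finally, $\mu=E-I-\mathbf F\cdot\mathbf r_c$ and $\langle M(\Omega\hat{\mathbf x}+\mathbf v)\rangle=\lambda+\boldsymbol\eta_\parallel\cdot\mathbf n_*+O(\Delta)$. Substituting (12) gives (14).

### D. Initial states

Let $f_\ell$ be the normalized Townes profile of width $\ell$, and take

$$\psi(\mathbf r,0)=e^{i\boldsymbol\kappa\cdot\mathbf r}f_\ell(\mathbf r)\,e^{-i\mathbf r\cdot\boldsymbol\sigma}\chi .$$

Choose $\boldsymbol\kappa$ so that $\langle\mathbf p\rangle=\mathbf k(0)$. This boost changes neither $W$ nor $D$.

Here $W_0=\delta K=O(\delta/\ell^2)$. Both $\boldsymbol\Pi e^{-i\mathbf r\cdot\boldsymbol\sigma}\chi$ and $Qe^{-i\mathbf r\cdot\boldsymbol\sigma}\chi$ are $O(|\mathbf r|)$. Since $\mathbf v=\langle\boldsymbol\Pi\rangle$ minimizes $\|(\boldsymbol\Pi-\mathbf v)\psi\|$, we obtain

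$$\Delta(0)\lesssim\delta/\ell^2+\ell^2 .$$

The choice $\ell=\delta^{1/4}$ gives $\Delta(0)\lesssim\sqrt\delta$. This order is optimal, because part B gives $\Delta^2\ge WD\ge\delta KD\gtrsim\delta$.

Off the disks, (13) shows that any state with the same momentum and lower energy also has $\Delta\lesssim\sqrt\delta$. In particular, this holds for any ground-state soliton of that momentum.
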